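\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cw}{\xrightarrow{\mathrm{d}}}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title{\bf Isotonic Regression at the Boundary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Babii and Kumar on the asymptotic distribution of boundary-corrected isotonic regression. The proof rests on one finite-sample inequality: discarding all observations more than $\ell$ ranks away from a point changes the isotonic fit at that point by $O(\ell^{-1/2})$ in $L^2$, uniformly over monotone regression functions. Since the inequality needs no positive slope, one argument covers slow, cube-root, and fast boundary corrections. No empirical process theory, strong approximation, or tightness of a maximizer is required. The limit theorem for sharp regression discontinuity designs follows directly.
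\end{abstract}

\noindent\textbf{JEL classification:} C14, C31.

\section{Introduction}
In a sharp regression discontinuity design, the causal effect is the difference between two one-sided limits of a regression function; see \cite{hahn}. If this function is monotone, one can fit an isotonic regression on each side of the cutoff. The fit at the observation closest to the cutoff is inconsistent, so \cite{babii} evaluate it at a distance $cn^{-a}$ instead. Their main result, Theorem 2.1, gives the asymptotic distribution for every $a\in(0,1)$, with a random regressor and heteroskedastic errors having $2+\delta$ moments. It is the regression counterpart of a result of \cite{kulikov} for the Grenander estimator.

The obstacle in all such results is that the estimator depends on the whole sample, while the Brownian approximation is local. \cite{babii} pass to the maximizer of an empirical process and apply the argmax theorem of \cite{kim}. This requires functional limit theorems for classes of functions that change with $n$, and a tightness lemma with three cases. Two cases use a rate theorem for M-estimators. The third, $a>1/3$, is the hard one because the parabolic drift disappears from the limit. It is treated by peeling for negative arguments of the distribution function, and nonnegative arguments need a further step.

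An older approach first studies the fit on a small window and then shows that the rest of the sample is negligible; see \cite{rao}, \cite{brunk}, and \cite{wright}. The closest works to ours are \cite{anevski}, who turn this approach into a general scheme, and \cite{zhao}, who obtain the analogue of the cases $a\leq1/3$ for an equally spaced design with stationary errors. Both localize by letting a growing drift dominate the noise, as do \cite{mallick} for random designs at an interior point. There is no such drift when $a>1/3$. A third approach bounds the endpoints of the optimal block in the max-min formula; see \cite{hanzhang}. In this way \cite{hankato} obtain Berry-Esseen bounds, also near the boundary, under considerably stronger assumptions.\footnote{Their errors are i.i.d., sub-exponential, and independent of the regressor. For a positive slope, their main theorem covers $a\in(0,1/3]\cup[2/3,1)$, with a uniform design when $a\geq1/3$.}

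In this paper, we keep the outline of the older approach and replace its localization argument by an elementary inequality. We do not locate a maximizer, a block, or a vertex of the convex minorant, and we do not show that the global and local fits coincide. We bound the difference between their values, and monotonicity removes the regression function from this bound altogether. What remains is the invariance principle for independent summands on a compact interval.

The ingredients of the inequality are classical. Combining the max-min formula with monotonicity of the signal and a martingale inequality is familiar from risk bounds; see \cite{meyer} and \cite{zhang}. There the fit is compared with the truth, which leaves a bias term. Our observation is that comparing it with the local fit leaves none. We are not aware of an earlier statement of the resulting inequality.

Section~\ref{sec:boundary} states the theorem and the inequality. Section~\ref{sec:rdd} deduces the result for sharp designs, and Section~\ref{sec:conclusion} offers final remarks. Complete proofs are in the Appendix.

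\section{Isotonic regression near the boundary}\label{sec:boundary}

\subsection{Estimator}
For $y\in\R^n$, let $\hat y$ be its least-squares projection on the set of non-decreasing vectors. We use two classical descriptions of $\hat y$; see \cite{barlow}, Chapter 1. First, $\hat y_k$ is the left derivative at $k$ of the greatest convex minorant of the polygonal line through the points $(j,y_1+\dots+y_j)$, $0\leq j\leq n$. Second,
\begin{equation}\label{eq:maxmin}
\hat y_k=\max_{0\leq i<k}\ \min_{k\leq j\leq n}\bar y(i,j],\qquad \bar y(i,j]=\frac{y_{i+1}+\dots+y_j}{j-i}.
\end{equation}

Consider the model $Y=m(X)+\varepsilon$ with $\E[\varepsilon|X]=0$ and $X\in[0,1]$, and write $m(0)=\lim_{x\downarrow0}m(x)$. Sort the sample so that $X_{(1)}<\dots<X_{(n)}$, and let $Y_{(i)}$ and $\varepsilon_{(i)}$ accompany $X_{(i)}$. The isotonic regression $\hat m$ takes at the points $X_{(i)}$ the values of the projection of $(Y_{(1)},\dots,Y_{(n)})$. Between these points we allow any non-decreasing interpolation, including the usual piecewise-constant ones.

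\subsection{Large sample distribution}
We work under the following conditions.\footnote{They are implied by Assumption 2.1 of \cite{babii}, which also imposes global bounds on $m$, $f$, $1/f$, and $\sigma^2$.}

\begin{assumption}\label{as:dgp}
The pairs $(Y_i,X_i)$, $i\geq1$, are independent copies of $(Y,X)$, and (i) $\E[|\varepsilon|^{2+\delta}|X]\leq C$ for some $\delta>0$ and $C<\infty$; (ii) $X$ has a density $f$ with a limit $f(0)\in(0,\infty)$ at zero; (iii) $\sigma^2(x)=\Var(Y|X=x)$ has a limit $\sigma^2(0)$ at zero; (iv) $m$ has a continuous derivative near zero, with limit $m'(0)>0$; (v) $m$ is non-decreasing.
\end{assumption}

Write $D^L_A(z)(s)$ for the left derivative at $s$ of the greatest convex minorant of a function $z$ over an interval $A$, and let $W$ be a two-sided standard Brownian motion.

\begin{theorem}[\citealp{babii}]\label{thm:main}
Let Assumption~\ref{as:dgp} hold and fix $c>0$.
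\begin{enumerate}
\item[(i)] If $a\in(0,1/3)$, then
\[
n^{1/3}\left(\hat m(cn^{-a})-m(cn^{-a})\right)\cw\left|\frac{4m'(0)\sigma^2(0)}{f(0)}\right|^{1/3}\argmax_{t\in\R}\{W_t-t^2\}.
\]
\item[(ii)] If $a\in[1/3,1)$, then
\[
n^{(1-a)/2}\left(\hat m(cn^{-a})-m(0)\right)\cw D^L_{[0,\infty)}\left(\sqrt{\frac{\sigma^2(0)}{cf(0)}}W_t+\frac{t^2c}{2}m'(0)\mathbf{1}_{a=1/3}\right)(1).
\]
\end{enumerate}
For $a\in(1/3,1)$, condition (iv) may be replaced by $|m(x)-m(0)|=O(x^\gamma)$ as $x\downarrow0$, for some $\gamma>(1-a)/(2a)$.
\end{theorem}

\subsection{Localization}
For integers $1\leq k\leq n$ and $\ell\geq1$, let $\hat y_k^{(\ell)}$ be the value at index $k$ of the isotonic fit that uses only those $y_i$, $1\leq i\leq n$, with $k-\ell<i\leq k+\ell$. The next result takes the place of all tightness arguments.

\begin{proposition}\label{prop:local}
Let $y_i=\mu_i+e_i$, where $\mu_1\leq\dots\leq\mu_n$ are constants and $e_1,\dots,e_n$ are independent with mean zero and variances at most $V$. Then, for all $k$ and $\ell$,
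\[
\E\left|\hat y_k-\hat y_k^{(\ell)}\right|^2\leq\frac{512\,V}{\ell}.
\]
\end{proposition}

The reason is visible in Eq.~(\ref{eq:maxmin}). Moving $j$ beyond the window can only raise the average of the signal, which does not help the minimum. Moving $i$ beyond the window can only lower it, which does not help the maximum. Any gain must therefore come from averages of at least $\ell$ errors, and these are of order $\ell^{-1/2}$.

In every case of Theorem~\ref{thm:main}, the normalization is of order $\sqrt N$, where $N$ is the number of observations on the relevant scale: $N\asymp n^{2/3}$ in (i) and $N\asymp n^{1-a}$ in (ii). Keeping $\ell=KN$ observations on each side thus changes the normalized estimator by $O(K^{-1/2})$. We let $n\to\infty$ and then $K\to\infty$. The value of $a$ affects only the constants and the domain of the limit process.

\section{Sharp regression discontinuity designs}\label{sec:rdd}
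Now let $X\in[-1,1]$, with the cutoff at zero, and use subscripts $\pm$ for one-sided limits at zero. Let $\hat m_+$ and $\hat m_-$ be the isotonic regressions computed from the observations with $X_i\geq0$ and $X_i<0$. The jump $\theta=m_+-m_-$ is estimated by $\hat\theta=\hat m_+(cn^{-1/3})-\hat m_-(-cn^{-1/3})$. Because our argument conditions on the regressors, it also yields Theorem 3.1 of \cite{babii}.

\begin{theorem}\label{thm:rdd}
Let Assumption~\ref{as:dgp} hold on $[-1,1]$, with conditions (ii)--(iv) imposed separately on each side of zero. Then
\begin{align*}
n^{1/3}(\hat\theta-\theta)\cw{}& D^L_{[0,\infty)}\left(\sqrt{\frac{\sigma_+^2}{cf_+}}W_t+\frac{t^2c}{2}m'_+\right)(1)\\
&-D^L_{(-\infty,0]}\left(\sqrt{\frac{\sigma_-^2}{cf_-}}W_t+\frac{t^2c}{2}m'_-\right)(-1).
\end{align*}
\end{theorem}

The two terms are independent, since they involve different halves of $W$.

\section{Conclusion}\label{sec:conclusion}
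An isotonic fit is determined, up to an error of order $\ell^{-1/2}$, by the $\ell$ nearest observations on each side. This follows from monotonicity and a variance bound alone, and it reduces the boundary limit theory to a calculation on a compact interval. In particular, fast boundary corrections need no separate treatment. We have not considered fuzzy designs or the bootstrap.

\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
\begin{center}{\LARGE\textbf{APPENDIX}}\end{center}

\section{Proofs of main results}
Besides Doob's $L^2$ inequality, the continuous mapping theorem, and basic properties of Brownian motion, we use three textbook facts.
\begin{enumerate}
\item[(F1)] \emph{Chernoff's bound.} If $B$ is binomial and $0<\eta<1$, then $\Pr(|B-\E B|>\eta\E B)\leq2\exp(-\eta^2\E B/3)$.
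\item[(F2)] \emph{Invariance principle.} Let $M$ and $N=N_n\to\infty$ be positive integers. For each $n$, let $e_{n,1},\dots,e_{n,MN}$ be independent and centered, with $\E|e_{n,i}|^{2+\delta}\leq C$ and $\max_i|\Var(e_{n,i})-s^2|\to0$. Then the polygonal line through $(j/N,\,N^{-1/2}\sum_{i\leq j}e_{n,i})$, $0\leq j\leq MN$, converges in distribution to $sW$ in $C[0,M]$. See \cite{prokhorov} or \cite{billingsley}, Section 18; the case $s=0$ follows from Doob's inequality.
\item[(F3)] \emph{Double limits.} If $\xi_{n,K}\cw\xi_K$ for each $K$, $\xi_K\cw\xi$, and $\lim_K\limsup_n\E|\zeta_n-\xi_{n,K}|^2=0$, then $\zeta_n\cw\xi$. See \cite{billingsley}, Theorem 3.2.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Throughout, $0\leq i<k\leq j\leq n$. By Eq.~(\ref{eq:maxmin}),
\[
\hat y_k^{(\ell)}=\max_{i\geq k-\ell}\ \min_{j\leq k+\ell}\bar y(i,j].
\]
Let $R=\max\{|\bar e(i,j]|:j-i\geq\ell\}$, with $R=0$ if there is no such pair. Since $\bar\mu(i,j]$ is non-decreasing in both $i$ and $j$,
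\begin{align*}
\bar y(i,j]&\geq\bar y(i,k+\ell]-2R\qquad\text{if }j>k+\ell,\\
\bar y(i,j]&\leq\bar y(k-\ell,j]+2R\qquad\text{if }i<k-\ell.
\end{align*}
These give the first and the last inequality in
\begin{equation}\label{eq:sandwich}
\hat y_k^{(\ell)}-2R\leq\max_{i\geq k-\ell}\min_j\bar y(i,j]\leq\hat y_k\leq\max_i\min_{j\leq k+\ell}\bar y(i,j]\leq\hat y_k^{(\ell)}+2R.
\end{equation}

It remains to bound $R$. The bound is a version of the inequality of \cite{hajek}, and we include its proof. For $0\leq p\leq n-k$, put
\[
w_p=\max(p,\ell),\qquad S_p=\sum_{q=1}^pe_{k+q},\qquad Q_p=\sum_{q=1}^p\frac{e_{k+q}}{w_q},\qquad A_+=\max_p\frac{|S_p|}{w_p}.
\]
Summation by parts gives $S_p=w_pQ_p-\sum_{q<p}(w_{q+1}-w_q)Q_q$, so $A_+\leq2\max_p|Q_p|$. By Doob's inequality,
\[
\E A_+^2\leq16V\sum_{q\geq1}w_q^{-2}\leq32V/\ell.
\]
The same holds for $A_-$, defined in the same way from $e_k,e_{k-1},\dots,e_1$. If $j-i\geq\ell$, then $w_{j-k}$ and $w_{k-i}$ are both at most $j-i$. Hence $R\leq A_++A_-$ and $\E(2R)^2\leq512V/\ell$. Together with Eq.~(\ref{eq:sandwich}), this proves the claim.
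\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $x_n=cn^{-a}$, and define a scale $h=h_n$, a rate $r=r_n$, an interval $I$, and constants $\kappa$ and $b$ as follows:
\[
\begin{array}{c|ccccc}
 & h & r & I & \kappa & b\\ \hline
a<1/3 & n^{-1/3} & n^{1/3} & \R & 1/f(0) & m'(0)\\
a=1/3 & x_n & n^{1/3} & [-1,\infty) & 1/(cf(0)) & cm'(0)\\
a>1/3 & x_n & n^{(1-a)/2} & [-1,\infty) & 1/(cf(0)) & 0
\end{array}
\]
In all cases $r^2/(nf(0)h)=\kappa$. For positive integers $K$, let
\[
I_K=I\cap[-K,K],\qquad \tau=\sqrt{\kappa\sigma^2(0)},\qquad Z_t=\tau W_t+bt^2/2.
\]
For large $n$ we have $x_n+hI_K\subset[0,1]$, and
\begin{equation}\label{eq:drift}
r\left(m(x_n+th)-m(x_n)\right)\to bt\qquad\text{uniformly in }t\in I_K.
\end{equation}
For $a\leq1/3$, this is the mean-value theorem. For $a>1/3$, the left side is $O(n^{(1-a)/2-a\gamma})=o(1)$, where $\gamma=1$ under condition (iv).

\medskip\noindent\emph{Step 1: the design.} Let $F_n$ be the empirical distribution function of $X_1,\dots,X_n$, and put
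\[
H_n(t)=\frac{F_n(x_n+th)-F_n(x_n)}{f(0)h}.
\]
For fixed $t\in I\setminus\{0\}$, the count $nf(0)h|H_n(t)|$ is binomial with mean $(1+o(1))nf(0)h|t|$, which grows as a power of $n$. By (F1) and the Borel-Cantelli lemma, almost surely $H_n(t)\to t$ for all rational $t\in I$. By monotonicity, the convergence is uniform on every $I_K$.

We condition on a sequence $(X_i)_{i\geq1}$ of distinct positive values with this property. Sorting is then a fixed permutation, so the $\varepsilon_{(i)}$ are independent and centered, with variances $\sigma^2(X_{(i)})$ and absolute moments of order $2+\delta$ at most $C$; cf.\ \cite{bhattacharya}.

Let $\nu=nF_n(x_n)$, and take either $k=\nu$ for all $n$ or $k=\nu+1$ for all $n$. Put $N=\lceil nf(0)h\rceil$ if $a<1/3$, and $N=k$ otherwise. Then $N/(nf(0)h)\to1$, in the second case because $H_n(-1)\to-1$. In particular, $r^2/N\to\kappa$.

Fix $K$ and let $t_0=\min I_K$. For large $n$ we have $k+NI_K\subset[0,n]$, by the convergence of $H_n$ on $I_{K+1}$ and, when $a\geq1/3$, by $k-N=0$. So the window with $\ell=KN$ consists of the ranks $k+Nt_0<i\leq k+NK$. Uniformly over these ranks, the points $t_i=(X_{(i)}-x_n)/h\in I$ satisfy
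\[
H_n(t_i)=\frac{i-\nu}{nf(0)h}=\frac{i-k}{N}+o(1).
\]
Since $H_n$ is monotone, this forces $t_i\in I_{K+1}$ for large $n$. Therefore, uniformly over the window,
\begin{equation}\label{eq:design}
t_i=(i-k)/N+o(1).
\end{equation}

\medskip\noindent\emph{Step 2: the local fit.} Put $y_i=Y_{(i)}-m(x_n)=\mu_i+\varepsilon_{(i)}$, where $\mu_i=m(X_{(i)})-m(x_n)$ is non-decreasing in $i$. Let $Z_n\in C(I_K)$ be the polygonal line with
\[
Z_n\left(\frac{j-k}{N}\right)=\frac1N\sum_{k+Nt_0<i\leq j}r\mu_i+\frac{r}{\sqrt N}\cdot\frac1{\sqrt N}\sum_{k+Nt_0<i\leq j}\varepsilon_{(i)}.
\]
The convex minorant description of the fit gives $r\hat y_k^{(KN)}=D^L_{I_K}(Z_n)(0)$.

By Eqs.~(\ref{eq:drift}) and (\ref{eq:design}), $r\mu_i=b(i-k)/N+o(1)$ uniformly over the window. The first term is thus a Riemann sum, and it converges uniformly to $b(t^2-t_0^2)/2$. Also $\sigma^2(X_{(i)})\to\sigma^2(0)$ uniformly over the window, so by (F2) the second term converges in distribution to $\tau(W_t-W_{t_0})$. Hence $Z_n\cw Z-Z_{t_0}$ in $C(I_K)$. Adding a constant does not change slopes, and $z\mapsto D^L_{I_K}(z)(0)$ is almost surely continuous at $Z$ by Lemma~\ref{lem:slope} (ii) below. It follows that
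\[
r\hat y_k^{(KN)}\cw D^L_{I_K}(Z)(0).
\]

\medskip\noindent\emph{Step 3: the global fit.} Proposition~\ref{prop:local}, with $V=C^{2/(2+\delta)}$, gives
\[
\limsup_{n\to\infty}\E\left|r\hat y_k-r\hat y_k^{(KN)}\right|^2\leq\frac{512V\kappa}{K}.
\]
By Lemma~\ref{lem:slope} (iii), $D^L_{I_K}(Z)(0)\to\xi:=D^L_I(Z)(0)$ almost surely. So $r\hat y_k\cw\xi$ by (F3). This holds for both choices of $k$, and $\hat y_\nu\leq\hat m(x_n)-m(x_n)\leq\hat y_{\nu+1}$. Squeezing the distribution functions, we obtain
\begin{equation}\label{eq:limit}
r\left(\hat m(x_n)-m(x_n)\right)\cw\xi
\end{equation}
conditionally on almost every design. The law of $\xi$ does not depend on the design, so Eq.~(\ref{eq:limit}) holds unconditionally by bounded convergence.

\medskip\noindent\emph{Step 4: the form of the limit.} Let $a\geq1/3$. Eq.~(\ref{eq:drift}) at $t=-1$ gives $r(m(x_n)-m(0))\to b$, so $r(\hat m(x_n)-m(0))\cw\xi+b$. This is the left derivative at $1$ of the greatest convex minorant of
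\[
Z_{t-1}-Z_{-1}+bt=\tau(W_{t-1}-W_{-1})+bt^2/2,\qquad t\geq0.
\]
Since $W_{t-1}-W_{-1}$ is a standard Brownian motion, part (ii) follows.

Let $a<1/3$. If $\tau=0$, both $\xi$ and the limit in (i) are zero. If $\tau>0$, we use the usual rescaling. The maximizer $T$ of $W_t-t^2$ is almost surely unique (\citealp{kim}, Lemma 2.6), and its law is symmetric. Put $\lambda=(2\tau/b)^{2/3}$. The substitution $t=u/b+\lambda s$ shows that the minimizer $T_u$ of $Z_t-ut$ has the law of $u/b+\lambda T$. The minorant of $Z$ has a supporting line of slope $u$ at $T_u$, so
\[
\Pr(\xi<u)\leq\Pr(T_u\geq0)\leq\Pr(\xi\leq u),\qquad u\in\R.
\]
The middle term equals $\Pr(b\lambda T\leq u)$. Thus $\xi$ has the law of $b\lambda T=(4b\tau^2)^{1/3}T$, which is part (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdd}]
Apply the preceding proof with $a=1/3$ to the observations with $X_i\geq0$. Keep $h$ and $r$, count ranks within this subsample, and replace $F_n$ by $F_n-F_n(0)$. The size of the subsample is fixed by the design and enters only as the largest available rank. Hence, conditionally on almost every design, $n^{1/3}(\hat m_+(cn^{-1/3})-m_+)$ converges in distribution to the first term of the limit.

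For the other observations, apply the same argument to $(-Y_i,-X_i)$. The regression function $x\mapsto-m(-x)$ is non-decreasing, and its isotonic fit is $x\mapsto-\hat m_-(-x)$. So, conditionally,
\[
-n^{1/3}\left(\hat m_-(-cn^{-1/3})-m_-\right)\cw D^L_{[0,\infty)}\left(\sqrt{\frac{\sigma_-^2}{cf_-}}W_t+\frac{t^2c}{2}m'_-\right)(1).
\]
The reflection $t\mapsto-t$ changes the sign of slopes and exchanges left and right derivatives. These derivatives agree by Lemma~\ref{lem:slope} (i) and the shift in Step 4, so this limit has the law of the second term, including its minus sign. The two fits are independent given the design. Adding the two statistics and removing the conditioning completes the proof.
\end{proof}

\section{A technical lemma}
The following facts about convex minorants are standard; cf.\ \cite{anevski}, Proposition 2 and Note 1. We prove them for completeness.

\begin{lemma}\label{lem:slope}
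Let $Z_t=\tau W_t+bt^2/2$ with $\tau\geq0$, where either $I=\R$ and $b>0$, or $I=[-1,\infty)$ and $b\geq0$. Let $G$ and $G_K$ be the greatest convex minorants of $Z$ over $I$ and over $I_K=I\cap[-K,K]$, $K=1,2,\dots$. Almost surely, (i) $G$ and all $G_K$ are differentiable at zero; (ii) the map $z\mapsto D^L_{I_K}(z)(0)$ on $C(I_K)$ is continuous at $Z$; (iii) $G_K'(0)\to G'(0)$.
\end{lemma}

\begin{proof}
Since $W_t/t\to0$ as $|t|\to\infty$, the path $Z$ has an affine minorant on $I$. So $G$ and all $G_K$ are finite.

(i) If $\tau=0$, the minorants equal $Z$, which is smooth. Let $\tau>0$, and let $g$ be one of the minorants. Almost surely $\liminf_{t\downarrow0}Z_t/t=-\infty$, whereas $g$ has a finite right derivative at zero. Hence $g(0)<Z_0$. By continuity, $\max_Jg<\min_JZ$ on some interval $J=[-\eta,\eta]$. Replacing $g$ by its chord on $J$ gives a convex minorant that is no smaller than $g$. Thus $g$ is affine on $J$.

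For the other two parts, note that if convex functions converge pointwise near zero to a function differentiable at zero, then their left derivatives at zero converge to its derivative. Indeed, they lie between the slopes of the chords over $[-\eta,0]$ and $[0,\eta]$ for every small $\eta>0$.

(ii) Taking the greatest convex minorant preserves order and commutes with adding constants. It is therefore $1$-Lipschitz in the supremum norm, as in Marshall's lemma. So if $z_n\to Z$ in $C(I_K)$, the minorants converge to $G_K$, and (i) applies.

(iii) As $K$ grows, $G_K$ decreases and stays above $G$. Its limit is a convex minorant of $Z$ on $I$, so it equals $G$, and (i) applies again.
\end{proof}

\end{document}
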